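\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theo}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{chak}{Chakraborty's theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Siegel's Lemma beyond the Minkowski Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
Let $a\in\Z^n$ be non-zero and let
$\sigma_n=\frac2\pi\int_0^\infty(\sin t/t)^n\,dt$. Aliev proved that the
equation $a\cdot x=0$ has $n-1$ independent integer solutions whose maximum
norms have product at most $\|a\|/\sigma_n$. We show that for every $n\ge4$
one can achieve
$$\|x_1\|\cdots\|x_{n-1}\|\le(1-\eta)\frac{\|a\|}{\sigma_n},$$
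where $\eta>0$ is an absolute constant. The proof rests on a dimension-free
stability analysis of Minkowski's theorem on successive minima for sections of
the cube, and on a recent theorem of Chakraborty on subset sums.

\medskip
\noindent{\bf Keywords:} Siegel's lemma, successive minima, sections of the
cube, Brunn--Minkowski theorem, subset sums

\medskip
\noindent{\bf MS Classification:} 11H06, 11H31, 52A40

\section{Introduction}

Write $\|\cdot\|$ for the maximum norm and $|\cdot|$ for the Euclidean norm.
Two constants measure the size of the integer solutions of $a\cdot x=0$, where
$0\ne a\in\Z^n$. The first is the least $c_n$ such that there is always a
solution with $0<\|x\|^{n-1}\le c_n\|a\|$. The second is the least $\gamma_n$
such that there are always linearly independent solutions with
$\|x_1\|\cdots\|x_{n-1}\|\le\gamma_n\|a\|$. Clearly $c_n\le\gamma_n$. For
$n=2,3,4$ the two agree, with values $1$, $4/3$, $27/19$ (see \cite{Al,Sch}).

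Bombieri and Vaaler \cite{BV} showed that $\gamma_n\le\sqrt n$. Aliev
\cite{Al} sharpened this to
\begin{equation}\label{aliev}
\gamma_n\le\sigma_n^{-1}\sim\sqrt{\pi n/6},\qquad
\sigma_n=\frac2\pi\int_0^\infty\Bigl(\frac{\sin t}t\Bigr)^n dt .
\end{equation}
He applied Minkowski's theorem on successive minima and determined the least
possible value of the volume factor in it. To go below (\ref{aliev}) one must
therefore improve Minkowski's inequality itself for these bodies. To our
knowledge, (\ref{aliev}) has remained the best bound on $\gamma_n$ for
$n\ge5$. We prove the following.

\begin{theo}
There is an absolute constant $\eta>0$ such that, for every $n\ge4$ and every
non-zero $a\in\Z^n$, the equation $a\cdot x=0$ has linearly independent
solutions $x_1,\dots,x_{n-1}\in\Z^n$ with
$$\|x_1\|\cdots\|x_{n-1}\|\le(1-\eta)\frac{\|a\|}{\sigma_n}.$$
\end{theo}

The closest earlier work concerns the Erd\H os--Moser problem on the least
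possible largest element $f(n)$ of a set of $n$ positive integers with distinct
subset sums. The bound $f(n)\ge(\sqrt{2/\pi}-o(1))2^n/\sqrt n$ of Elkies and
Gleason and of Dubroff, Fox and Xu \cite{DFX} was recently improved by a
constant factor by Chakraborty \cite{Ch}. His main result, quoted in
Section~\ref{chsec}, is an essential input here. It concerns packings, and it
readily gives $c_n\le(1-\eta)/\sigma_n$ for large $n$. That consequence should
be credited to him.

A packing bound does not by itself control $\gamma_n$, because the general
passage from the first minimum to the product of all minima costs a factor
exponential in the dimension (the Chabauty--Rogers inequality, see \cite{GL}).
Our contribution is to make this passage with asymptotically no loss when
Minkowski's inequality is nearly sharp. We first split off the very small and
the very large minima. We then show that the remaining ones are almost aligned
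with the coordinate axes, which produces a box that the lattice almost packs.

\medskip\noindent{\bf Remark 1}
\begin{enumerate}
\item[(1)] The range $n\ge4$ is best possible, since $\gamma_n=\sigma_n^{-1}$
for $n=2,3$.
\item[(2)] Sections 2--4 do not use \cite{Ch}.
\end{enumerate}

The same argument improves the Euclidean form of the bound. When $\|a\|/|a|$ is
small, Minkowski's theorem gives a constant close to $\sqrt{\pi/6}$ in the
following statement.

\begin{coro}\label{cor}
There is an absolute constant $\eta'>0$ such that, whenever
$0<\|a\|\le\eta'|a|$, the solutions can be chosen with
$$\|x_1\|\cdots\|x_{n-1}\|\le(1-\eta')\sqrt{\pi/6}\,|a| .$$
\end{coro}

\noindent{\bf Remark 2}
\begin{enumerate}
\item[(1)] The proof is by contradiction, and we do not compute $\eta$ or
$\eta'$.
\item[(2)] We do not determine the order of $\gamma_n$. Erd\H os's conjecture
$f(n)\gg2^n$ has been disproved (see \cite{AB}), and Alexeev \cite{Ale}
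obtained $f(n)\ll2^n/n^{1/3}$. Since $2^{n-1}\le c_nf(n)$, this gives
$\gamma_n\ge c_n\gg n^{1/3}$. We were unable to decide whether
$\gamma_n=o(\sqrt n)$.
\end{enumerate}

\section{Sections of the cube and Gaussian integrals}

From now on $C=[-\frac12,\frac12]^n$, and $X$ is uniformly distributed in $C$.
For a unit vector $a$ put $H=a^\perp$ and $K=C\cap H$. Volumes are taken in the
natural dimension, and in dimension zero all volumes and determinants equal
$1$. We write $P_E$ for the orthogonal projection onto $E$, and $K|E=P_EK$. For
a set $A$ of indices, $\bar A$ is its complement, $x_A\in\R^A\subset\R^n$ is
the corresponding part of $x$, and $C^A=C\cap\R^A$.

Our objects, including $n$, run through a sequence, to which $o(1)$, $O(1)$ and
$\to$ refer. We pass to subsequences freely. Unit vectors $a$ are called
\emph{flat} if $\|a\|\to0$. Put
$$\beta=1-\frac\pi6,\qquad
\Phi(\theta)=\sqrt{6/\pi}\int_{-\theta}^{\theta}e^{-6h^2}dh .$$

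\begin{lemma}\label{clt}
Let $a$ be flat, $|c|\le1$ and $c\cdot a\to0$. Then $\vol K\to\sqrt{6/\pi}$,
and for fixed $r,\theta>0$ we have $\Prob(|a\cdot X|\le\theta)\to\Phi(\theta)$
and
$$\Prob(|c\cdot X|\le r,\ |a\cdot X|\le\theta)
=\Prob(|c\cdot X|\le r)\,\Phi(\theta)+o(1).$$
\end{lemma}

\begin{proof}
By the central limit theorem, $a\cdot X$ tends to a normal law of variance
$1/12$. Its density is log-concave, so the density converges too, and its value
at $0$ is $\vol K$. The set $J=\{i:c_i^2>\|a\|\}$ satisfies
$|a_J|^2\le\|a\|\to0$. The pair $(c_{\bar J}\cdot X,a_{\bar J}\cdot X)$ is
asymptotically normal with uncorrelated components, and it is independent of
$c_J\cdot X$. Limit laws of $c\cdot X$ are symmetric and log-concave, so they
have no atoms at $\pm r$.
\end{proof}

We use the comparison of Kanter \cite{Ka} and Vaaler \cite{Va}. Let $g$ have
density $e^{-\pi t^2}$, so that $\Prob(|X_i|\le r)\ge\Prob(|g|\le r)$. If $S$
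is a symmetric convex set and $Y$ is a symmetric log-concave random vector,
then $t\mapsto\Prob(Y+tb\in S)$ is even and log-concave by Pr\'ekopa's theorem.
Hence replacing some of the $X_i$ by independent copies of $g$ cannot increase
$\Prob(\sum X_ib_i\in S)$. In particular, central sections of $C$ have volume
at least $1$, and
\begin{equation}\label{peak}
\Prob(|c\cdot X|\le r)\ge\int_{|v|\le r/|c|}e^{-\pi v^2}dv .
\end{equation}

For a subspace $E$ put $b_i=P_{E^\perp}e_i$ and $q_i=|b_i|^2$. For a set $R$ of
indices let $\Pi_R=\sum_{i\in R}b_ib_i^T$, acting on $E^\perp$. The sum over
all indices is the identity $I$.

\begin{lemma}\label{gauss}
Suppose that $\max_Rq_i=o(1)$ and $\sum_Rq_i=O(1)$. Fix $\delta>0$ and let
$J_\delta=\{i:\delta\le q_i\le3/5\}$.
\begin{enumerate}
\item[(i)] $\vol(C\cap E)\ge\det(I-\beta\Pi_R)^{-1/2}-o(1)$.
\item[(ii)] If $J_\delta\ne\emptyset$, the main term in (i) can be multiplied
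by a constant greater than $1$ that depends only on $\delta$.
\item[(iii)] If $\#J_\delta\to\infty$, then $\vol(C\cap E)\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J$ be disjoint from $R$, with $\#J=O(1)$ and $\Pi_J\preceq\frac23I$. Put
$\Sigma=I-\beta\Pi_R-\Pi_J$ and $Y=\sum_JX_ib_i$. We claim that
\begin{equation}\label{comp}
\vol(C\cap E)\ge(\det\Sigma)^{-1/2}\,
\E\exp(-\pi\langle\Sigma^{-1}Y,Y\rangle)-o(1).
\end{equation}
The left side is the density of $\sum X_ib_i$ at $0$, which is its maximum.
Replace the $X_i$ outside $R\cup J$ by copies of $g$. Then add an independent
Gaussian vector of covariance $\varepsilon\Pi_R/2\pi$, with $\varepsilon>0$
small and fixed. Neither step increases the density at $0$, which becomes
$$\int_{E^\perp}e^{-\pi\langle\Sigma_1\xi,\xi\rangle}
\prod_{i\in R\cup J}\frac{\sin\pi b_i\cdot\xi}{\pi b_i\cdot\xi}\,d\xi,
\qquad \Sigma_1=I-(1-\varepsilon)\Pi_R-\Pi_J .$$
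We have $\frac\varepsilon3I\preceq\Sigma_1\preceq I$ and
$\tr(I-\Sigma_1)=O(1)$, so $\det\Sigma_1$ is bounded below. Moreover
$\sin(\pi u)/\pi u=e^{-\pi^2u^2/6}+O(u^4)$ on $\R$. Replacing the factors with
$i\in R$ by these Gaussians therefore changes the integral by
$O_\varepsilon(\sum_Rq_i^2)=o(1)$. This gives (\ref{comp}) with
$\beta-\varepsilon$ in place of $\beta$, and we let $\varepsilon\to0$.

Taking $J=\emptyset$ gives (i). For (ii) take $J=\{i\}\subset J_\delta$. Then
$\ell=\langle\Sigma^{-1}b_i,b_i\rangle$ lies in $[\delta,4]$, and the main term
of (\ref{comp}) is that of (i) multiplied by
$$\rho(\ell)=\sqrt{1+\ell}\;\E e^{-\pi\ell X_1^2}
>\sqrt{1+\ell}\;\E e^{-\pi\ell g^2}=1 .$$
For (iii) note that $\sum_l(b_i\cdot b_l)^2\le1$ for every $i$. We can
therefore choose greedily a set $J\subset J_\delta$ of any fixed size in which
all mutual inner products are $o(1)$. With $R=\emptyset$, the right side of
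(\ref{comp}) is $\prod_J\rho(q_i/(1-q_i))-o(1)$.
\end{proof}

Let $H=V\oplus W$ be an orthogonal decomposition. By Brunn's theorem,
\begin{equation}\label{cyl}
\vol K\le\vol(K\cap V)\vol(K|W).
\end{equation}
The next lemma describes near-equality. Put $p_i=|P_Ve_i|^2$ and
$w_i=|P_We_i|^2$, so that $p_i+w_i+a_i^2=1$, and let $A=\{i:p_i\ge w_i\}$.

\begin{lemma}\label{struct}
Let $a$ be flat, and suppose that the ratio of the two sides of (\ref{cyl})
tends to $1$. Then, along a subsequence, one of the following holds.
\begin{enumerate}
\item[(i)] $\sum a_i^2p_i\to0$, $|a_A|\to0$, and $V$ is the graph of a linear
map $L:\R^A\to\R^{\bar A}$ with $\sum_{i,l}|L_{il}|\to0$.
\item[(ii)] $\sum a_i^2p_i\to1$, and there are flat unit vectors $u\in\R^A$
with $|u-a|\to0$ such that $x\mapsto x_A$ maps $V$ onto $u^\perp\cap\R^A$ and
preserves the maximum norm.
\end{enumerate}
\end{lemma}

\begin{proof}
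Since $K\cap W\subset K|W$, Lemma \ref{clt} gives
\begin{equation}\label{two}
\vol(C\cap V)\vol(C\cap W)\le(1-\beta)^{-1/2}+o(1).
\end{equation}
Both factors are at least $1$, so both are bounded. We apply Lemma \ref{gauss}
to $E=V$ with indices in $A$, and to $E=W$ with indices in $\bar A$. The
operators in the second case are written $\Pi'$. In both cases
$q_i=\min(p_i,w_i)+a_i^2\le3/5$.

\emph{All $q_i$ are small.} By Lemma \ref{gauss}(iii), for each $\delta>0$ only
boundedly many $q_i$ exceed $\delta$. Hence we can delete a set of indices on
which $a$ has norm $o(1)$, leaving $R\subset A$ and $R'\subset\bar A$ on which
$\max q_i=o(1)$. Since $\det(I-\beta\Pi)\le e^{-\beta\tr\Pi}$, Lemma
\ref{gauss}(i) applied to subsets shows that $\sum_{R\cup R'}q_i=O(1)$. We
claim that
\begin{equation}\label{dets}
\det(I-\beta\Pi_R)\det(I-\beta\Pi'_{R'})\le1-\beta+o(1).
\end{equation}
Write $a=\sqrt\alpha\,e+\sqrt{1-\alpha}\,e'+o(1)$ with unit vectors
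$e\in\R^R$, $e'\in\R^{R'}$. Put $x=|P_Ve|$ and $y=|P_We'|$. Since
$\Pi_R\succeq(P_{V^\perp}e)(P_{V^\perp}e)^T$, the first determinant is at most
$1-\beta+\beta x^2$. Likewise the second is at most $1-\beta+\beta y^2$. (If
$R$ or $R'$ is empty, the other estimate alone gives (\ref{dets}).) With the
unit vector $f=\sqrt{1-\alpha}\,e-\sqrt\alpha\,e'$ we have
$$x+y=\sqrt{1-\alpha}\,|P_Vf|+\sqrt\alpha\,|P_Wf|+o(1)\le1+o(1).$$
Thus $x^2+y^2\le1-2xy+o(1)$, and (\ref{dets}) follows because
$\beta xy\le2(1-\beta)$. Now (\ref{two}), (\ref{dets}) and Lemma
\ref{gauss}(ii) force $\max_iq_i\to0$. We may therefore take $R=A$ and
$R'=\bar A$.

\emph{The two cases.} As $n=\dim V+\dim W+1$, either $\#A>\dim V$ or
$\#\bar A>\dim W$. In the first case there is a unit vector
$u\in\R^A\cap V^\perp$, and $\Pi_Au=u$. The left side of (\ref{dets}) is then
at most $(1-\beta)\exp(-\beta(\sum_iq_i-1))$. By (\ref{two}) and Lemma
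\ref{gauss}(i),
$$\textstyle\sum_Aq_i=1+o(1),\qquad\sum_{\bar A}q_i=o(1).$$
It follows that $|a_A|\to1$, $\sum a_i^2p_i\to1$ and $\#A=\dim V+1$. Also
$u_i^2\le q_i$, so $u$ is flat. The other eigenvalues of $\Pi_A$ have sum
$o(1)$, so $|a_A|^2=\langle\Pi_Aa,a\rangle\le(a\cdot u)^2+o(1)$. After a change
of sign, $|u-a|\to0$. In this case put $U=V\oplus\R u$.

In the second case the same argument gives $\sum_Aq_i=o(1)$ and
$\sum_{\bar A}q_i=1+o(1)$. Hence $|a_A|\to0$, $\sum_{\bar A}p_i\to0$,
$\sum a_i^2p_i\to0$ and $\#A=\dim V$. In this case put $U=V$.

In both cases $\dim U=\#A$ and $\sum_{\bar A}|P_Ue_i|^2\to0$. So $U$ is the
graph of a map $L:\R^A\to\R^{\bar A}$ with $\sum L_{il}^2\to0$. The map
$\phi(x)=x_{\bar A}-Lx_A$ vanishes on $V$ and multiplies volumes in any
subspace by at most $1+o(1)$. Thus
\begin{equation}\label{phiK}
\vol\phi(K)\le(1+o(1))\sqrt{6/\pi}\,\big/\vol(C\cap V).
\end{equation}

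\emph{The first case gives (ii).} Here $Lu=0$, and $x\mapsto x_A$ maps $V$ onto
$u^\perp\cap\R^A$. By Lemma \ref{gauss}(i),
$\vol(C\cap V)\ge\sqrt{6/\pi}-o(1)$, so $\vol\phi(K)\le1+o(1)$. If the norm is
not preserved, there is $x\in V$ with $|x_{\bar A}|=1\ge\|x_A\|$. All
$z\in C^{\bar A}$ outside a set of volume $o(1)$ satisfy $|a\cdot z|\le1$. For
such $z$ there is $r=O(1)$ with $z\pm\frac14x_A+ru\in H$. This point lies in
$C$, and $\phi$ maps it to $z\mp\frac14x_{\bar A}$. Therefore
$$\vol\phi(K)\ge2-\prod_{i\in\bar A}(1-|x_i|/2)-o(1)\ge2-e^{-1/2}-o(1),$$
a contradiction.

\emph{The second case gives (i).} Here $\phi(K)$ is the section of the zonotope
$C^{\bar A}+LC^A$ by $a_{\bar A}^\perp$. By (\ref{phiK}) its volume is at most
$\sqrt{6/\pi}+o(1)$. Suppose that $\sum|L_{il}|\ge r$ for a small fixed $r>0$,
and shrink $L$ until equality holds. The new zonotope has volume at least
$1+r$, by the expansion of its volume in minors. It lies in the box with sides
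$1+\sum_l|L_{il}|$, so it misses at most $e^r-1-r\le r^2$ of that box. By Lemma
\ref{clt}, the part of it within distance $\theta$ of $a_{\bar A}^\perp$ has
volume at least $(1+r)\Phi(\theta)-r^2-o(1)$. Take $\theta=r^{2/3}$. By Brunn's
theorem its central section has volume at least
$\sqrt{6/\pi}\,(1+r-O(r^{4/3}))-o(1)$, a contradiction.
\end{proof}

\section{An application of the Brunn--Minkowski theorem}

Let $\Lambda$ be a lattice spanning a subspace $H$, with successive minima
$\lambda_j$ in the maximum norm. Let $V_t$ be the span of its vectors of norm
less than $t$. Put $\Gamma_t=\Lambda\cap V_t$, and let $W_t$ be the orthogonal
complement of $V_t$ in $H$. Part (i) of the next lemma is Minkowski's own
argument (see \cite{GL}); part (ii) keeps track of what it loses.

\begin{lemma}\label{chain}
Let $K\subset H$ be any convex body of diameter at most $1$ in the maximum
norm, and let $m(t)$ be the volume of the image of $tK$ in $H/\Lambda$.
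\begin{enumerate}
\item[(i)] The function $m(t)/\prod_j\min(t,\lambda_j)$ is non-decreasing, and
it equals $\vol K$ for $t\le\lambda_1$.
\item[(ii)] Write $\det\Lambda=e^\varepsilon\vol K\prod\lambda_j$, and let
$\ell>2\varepsilon$. Every interval $(t_0,e^\ell t_0)$ contains a point $t$ with
$$\det\Gamma_t\,\vol(K|W_t)\le
\frac{e^\varepsilon}{1-2\varepsilon/\ell}\,\vol K\prod_{\lambda_j<t}\lambda_j .$$
\end{enumerate}
\end{lemma}

\begin{proof}
The function $m$ is continuous. Work in an interval on which $V=V_t$,
$\Gamma=\Gamma_t$ and $W=W_t$ are constant, and let $k=\dim W$. Interior points
of $tK$ that are congruent modulo $\Lambda$ are congruent modulo $\Gamma$.
Hence $m(t)=\int_Wg_t(z)\,dz$, where $g_t(z)$ is the volume of the image
$\Omega$ of the fibre $F=tK\cap(z+V)$ modulo $\Gamma$. The fibre of $(1+h)tK$
over $(1+h)z$ is $F+hF$, which contains a translate of $F$. So
$m((1+h)t)\ge(1+h)^km(t)$, and this proves (i).

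Let $\nu(t)$ be $t$ times the logarithmic derivative of the function in (i). It
exists almost everywhere, and $\int_0^\infty\nu\,dt/t\le\varepsilon$. Choose
$t$ in the given interval, different from all $\lambda_j$, with
$\nu(t)\le\varepsilon/\ell$. Put
$$e(u)=\frac{\vol\{g_t>u\det\Gamma\}}{\vol(tK|W)},\qquad
\bar e=\int_0^1e(u)\,du=\frac{m(t)}{\det\Gamma\,\vol(tK|W)} .$$
The function $e$ is non-increasing with values in $[0,1]$. We bound $\nu$ from
below in two ways.

First, $g_{(1+h)t}(z+w)\ge g_t(z)$ for $w\in htK|W$. By the Brunn--Minkowski
theorem, the level set corresponding to $u$ grows at least by the factor
$(1+he(u)^{-1/k})^k\ge1+hk+h\log(1/e(u))$. Hence
\begin{equation}\label{s1}
\nu\bar e\ge\int_0^1e(1-e)\,du .
\end{equation}
For $k=0$ the right side vanishes.

Second, take $h=1/N$ with $N$ a positive integer. Identify $z+V$ with $V$, and
put $\Delta=\vol(\Omega+hF)-\vol\Omega$. For $v\in F-F$ we have
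$\vol((\Omega+hv)\setminus\Omega)\le\Delta$, and therefore
$\vol((\Omega+v)\setminus\Omega)\le N\Delta$. So at each point of the torus
$V/\Gamma$ the continuous function $\vol(\Omega\cap(\Omega+v))$ is either $0$
or at least $g_t(z)-N\Delta$. By connectedness it is everywhere at least
$g_t(z)-N\Delta$. Its mean is $g_t(z)^2/\det\Gamma$, whence
$N\Delta\ge g_t(z)(1-g_t(z)/\det\Gamma)$. Integrating over $z$ and letting
$N\to\infty$, we get
\begin{equation}\label{s2}
\nu\bar e\ge\int_0^1(1-2u)e\,du=\iint_{u<u'}(e(u)-e(u'))\,du\,du'
\ge\int_0^1e^2du-\bar e^{\,2}.
\end{equation}
Adding (\ref{s1}) and (\ref{s2}) gives $\bar e\ge1-2\nu$. Finally,
$m(t)\le e^\varepsilon t^k\vol K\prod_{\lambda_j<t}\lambda_j$ by (i).
\end{proof}

Return to $K=C\cap a^\perp$. Suppose that $\varepsilon\to0$ and
$\varepsilon/\ell\to0$. Combining (ii) with (\ref{cyl}) and with Minkowski's
inequality for $\Gamma_t$, we find in each interval of logarithmic length
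$\ell$ a point $t$ such that
\begin{align}
\vol(K\cap V_t)\vol(K|W_t)&=(1+o(1))\vol K,\label{g1}\\
\det\Gamma_t&=(1+o(1))\vol(K\cap V_t)\prod_{\lambda_j<t}\lambda_j .\label{g2}
\end{align}
By (i) and (\ref{g2}), the relative interior of $t(K\cap V_t)$ covers more than
half of $V_t/\Gamma_t$. Its difference set then covers the whole torus, so
\begin{equation}\label{g3}
\text{for every }v\in V_t\text{ there is }v'\in\Gamma_t\text{ with }\|v-v'\|<t .
\end{equation}

We call a sequence of lattices $\Lambda$ spanning $a^\perp$ \emph{extremal} if
$a$ is flat and
$$\det\Lambda\le(1+o(1))\sqrt{6/\pi}\,\lambda_1\cdots\lambda_{n-1}.$$
By Lemma \ref{clt}, for flat $a$ this means that $\varepsilon\to0$.

\begin{lemma}\label{reduce}
If there is an extremal sequence, then there is one with
$\lambda_{n-1}/\lambda_1\to1$.
\end{lemma}

\begin{proof}
The function $\sum a_i^2|P_{V_t}e_i|^2$ increases with $t$ from $0$ to
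$1-o(1)$. Let $t_0$ be the point where it passes $1/2$. Choose $t_-<t_0<t_+$
with $t_+/t_-\to1$, both satisfying (\ref{g1})--(\ref{g3}). Then
$V_-=V_{t_-}$ falls under Lemma \ref{struct}(i), with data $A_-$ and $L$, while
$V_+=V_{t_+}$ falls under Lemma \ref{struct}(ii), with data $A_+$ and $u$.
Clearly $A_-\subset A_+$. Put $S=A_+\setminus A_-$ and $j_\pm=\dim V_\pm$. Then
$|u_S|\to1$.

The projection $\Lambda_1$ of $\Gamma_{t_+}$ to $\R^{A_+}$ spans $u^\perp$ and
has minima $\lambda_1,\dots,\lambda_{j_+}$. By (\ref{g2}) and Lemma \ref{clt},
$$\det\Lambda_1=(1+o(1))\sqrt{6/\pi}\,\lambda_1\cdots\lambda_{j_+}.$$
Put $r_i=\sum_l|L_{il}|$, so that $\sum r_i\to0$. The projection $\Lambda_0$ of
$\Gamma_{t_-}$ to $\R^{A_-}$ preserves norms, and hence
$\det\Lambda_0\ge\lambda_1\cdots\lambda_{j_-}$.

Let $\phi(x)=x_S-(Lx_{A_-})_S$. The shear $x\mapsto(x_{A_-},\phi(x))$ of
$\R^{A_+}$ preserves volume, and $u\cdot x=u_S\cdot\phi(x)$ because
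$u\perp V_-$. So $\Lambda_2=\phi(\Lambda_1)$ is a lattice spanning
$u_S^\perp\subset\R^S$, and $\det\Lambda_2=|u_S|\det\Lambda_1/\det\Lambda_0$.
Divide the $i$-th coordinate by $1-r_i$ to obtain a lattice $\Lambda_3$. Its
unit normal is flat, and
\begin{equation}\label{det3}
\det\Lambda_3\le(1+o(1))\sqrt{6/\pi}\prod_{j_-<j\le j_+}\lambda_j .
\end{equation}

Let $y\in\Lambda_3$ with $\|y\|<t$, where $t\ge t_-$. By (\ref{g3}), $y$ has a
lift $x\in\Gamma_{t_+}$ with $\|x_{A_-}\|<t_-$. For $i\in S$ we get
$|x_i|\le(1-r_i)|y_i|+r_it_-<t$. Hence $\|x\|=\|x_{A_+}\|<t$, and so
$x\in V_t$. It follows that the minima of $\Lambda_3$ satisfy
$\lambda'_j\ge\lambda_{j_-+j}$, and $\Lambda_3$ is extremal by (\ref{det3}).
Minkowski's inequality and (\ref{det3}) also give
$\prod_j(\lambda'_j/\lambda_{j_-+j})\le1+o(1)$. Thus all $\lambda'_j$ lie in
$[t_-,(1+o(1))t_+]$.
\end{proof}

\section{Lattices with almost equal minima}

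In this section $\Lambda$ is an extremal sequence with $\lambda_{n-1}=1$ and
$s=\lambda_1\to1$. The product of the minima may still be much larger than
$s^{n-1}$, so the cube $sC$ cannot serve as the packed body. We replace it by a
box.

Let $N_t=P_{W_t}$, with diagonal entries $w_i=w_i(t)$. These do not increase
with $t$, and
$$\sum_iw_i=\#\{j:\lambda_j\ge t\},\qquad
\sum_{l\ne i}(N_t)_{il}^2=w_i(1-w_i).$$
Given $\delta\in(0,1)$ and $t_1\in[s,1]$, call $i$ \emph{free} at time $t$ if
$w_i(t)>1-\delta$, and \emph{frozen} otherwise. Choose $\mu_i\in[s,t_1]$ so
that $i$ is free for $s<t<\mu_i$ and frozen for $\mu_i<t<t_1$. Let $B$ be the
centred box with sides $\mu_i$, and put $M=\prod_j\min(\lambda_j,t_1)$.
Differentiating in $t_1$ shows that
\begin{equation}\label{box}
\log\frac{\vol B}M=\log s+\int_s^{t_1}
\Bigl(\sum_{\rm free}(1-w_i)-\sum_{\rm frozen}w_i\Bigr)\frac{dt}t .
\end{equation}

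\begin{lemma}\label{window}
We have $\int_s^1\sum_iw_i(1-w_i)\,dt\to0$.
\end{lemma}

\begin{proof}
Otherwise there are a constant $Q>0$ and points $t_1$ with
$\int_s^{t_1}\sum w_i(1-w_i)\,dt=Q$. Fix $\theta>0$ and a small $\delta>0$, and
note that $\int_s^{t_1}\sum_{\rm frozen}w_i\,dt\le Q/\delta$. Put
$\kappa(u)=\max(-\frac12,\min(\frac12,u/\delta))$ and
$$\psi_i(x)=\int_s^{t_1}\kappa((N_tx)_i)\,dt,\qquad
D=\{x:\|x-\psi(x)\|<s/2\}\subset t_1C .$$
This set is a relative of the one in the Davenport--Weyl proof of Minkowski's
theorem (see \cite{GL}). We estimate its volume near $H$ from both sides.

\emph{Upper bound.} Suppose that $x,x'\in D$ differ by a non-zero
$v\in\Lambda$. Then $\|v\|\ge s$, and $N_tx=N_tx'$ for $t>\|v\|$. This gives
$\|v\|<s+(\|v\|-s)$, which is absurd. So $D$ injects into $\R^n/\Lambda$. Apply
Lemma \ref{chain}(i) to translates of the sections of $C$ parallel to $H$. It
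shows that every section of $D$ parallel to $H$ has volume at most
\begin{equation}\label{upper}
\det\Lambda\prod_{\lambda_j>t_1}\frac{t_1}{\lambda_j}\le(1+o(1))\sqrt{6/\pi}\,M .
\end{equation}

\emph{A change of variables.} Let
$\chi_i(x)=\int_{\mu_i}^{t_1}\kappa((N_tx)_i)\,dt$. The map $\chi$ is piecewise
linear. Row $i$ of $N_t$ has length $\sqrt{w_i}$, so the Hilbert--Schmidt norm
of the derivative $\chi'$ is at most
$$\frac1\delta\int_s^{t_1}\Bigl(\sum_{\rm frozen}w_i\Bigr)^{1/2}dt
\le\frac1\delta\Bigl(\frac{(1-s)Q}\delta\Bigr)^{1/2}=o(1).$$
Hence $y=x-\chi(x)$ defines a bi-Lipschitz bijection of $\R^n$. Let $y$ be
uniformly distributed in $B$. The same expression bounds $\E|\chi(y)|$, and
$|x-y|\le2|\chi(y)|$. So there is $\varepsilon_1\to0$ such that
$|x-y|\le\varepsilon_1$ with probability $1-o(1)$.

Every real matrix $F$ satisfies
$|\det(I-F)|\le\exp(-\tr F+\frac12\sum F_{il}^2)$. Therefore, when
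$|x-y|\le\varepsilon_1$, the Jacobian of $y\mapsto x$ is at least
$e^{T(y)-o(1)}$, where
$$T(y)=\frac1\delta\int_s^{t_1}\sum_{\rm frozen}w_i\,
{\bf 1}\{|(N_ty)_i|<\tfrac\delta2-\varepsilon_1\}\,dt\in[0,Q/\delta^2].$$

\emph{Most points land in $D$.} Let $\omega_i$ be the measure of the set of
$t\in(s,\mu_i)$ with $|\sum_{l\ne i}(N_t)_{il}y_l|\ge1/4$. It does not depend on
$y_i$. For free $i$ we have $b=w_i(1-w_i)\le\delta$. By Hoeffding's inequality,
each $t$ belongs to this set with probability at most
$2e^{-1/(8b)}\le\delta^3b$. Call $y$ \emph{good} if $|x-y|\le\varepsilon_1$ and
$|y_i|<\mu_i/2-\omega_i$ for all $i$. Then $y$ is good with probability at
least $1-3\delta^3Q-o(1)$.

If $y$ is good, then $x\in D$. Indeed,
$$x_i-\psi_i(x)=y_i-\int_s^{\mu_i}\kappa((N_tx)_i)\,dt ,$$
and this lies in $(-s/2,s/2)$ when $|y_i|<2/5$. Suppose that $y_i\ge2/5$; the
negative case is symmetric. Outside the set of measure $\omega_i$ we have
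$(N_tx)_i\ge\frac25(1-\delta)-\frac14-\varepsilon_1\ge\delta/2$. So the
integral is at least $(\mu_i-s)/2-\omega_i$, and $0<x_i-\psi_i(x)<s/2$.

\emph{Lower bound.} The rows of $N_t$ are orthogonal to $a$, and
$s\le\mu_l\le1$ for all $l$. Lemma \ref{clt} and (\ref{peak}) therefore give,
uniformly in $i$ and $t$,
$$\Prob\bigl(|(N_ty)_i|<\tfrac\delta2-\varepsilon_1\ \big|\ |a\cdot y|\le\theta\bigr)
\ge\int_{|v|\le\delta/(2\sqrt{w_i})}e^{-\pi v^2}dv-o(1).$$
For $1/4\le w_i\le1-\delta$ the integral is at least
$\delta w_i^{-1/2}(1-2\delta^2)$. It increases as $w_i$ decreases, so for every
frozen $i$ it is at least $\delta(1+(1-w_i)/3)$. Together with (\ref{box}) this
yields
$$\log\frac{\vol B}M+\E\bigl(T\ \big|\ |a\cdot y|\le\theta\bigr)\ge\frac Q3-o(1).$$
Restricting to good $y$ lowers the conditional expectation by at most
$O_{\theta,Q}(\delta)+o(1)$. By Jensen's inequality, the part of $D$ where
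$|a\cdot x|\le\theta+\varepsilon_1$ has volume at least
$$M\,\bigl(\Phi(\theta)-3\delta^3Q-o(1)\bigr)
\exp\bigl(Q/3-O_{\theta,Q}(\delta)-o(1)\bigr).$$
Compare this with (\ref{upper}), pass to the limit along the sequence, and let
$\delta\to0$. We obtain $\Phi(\theta)e^{Q/3}\le2\theta\sqrt{6/\pi}$, which is
false for small $\theta$.
\end{proof}

For a box $B$ with sides $\mu_i$, define
$$\tau_B(v)=\prod_i(1-|v_i|/\mu_i)_+,\qquad
Z(B,\Lambda)=\sum_{v\in\Lambda}\tau_B(v).$$
Thus $Z(B,\Lambda)=1$ exactly when the translates of $B$ by $\Lambda$ form a
packing.

\begin{lemma}\label{almost}
The box $B$ defined by $\delta=1/2$ and $t_1=1$ satisfies
$$\vol B=(1+o(1))\lambda_1\cdots\lambda_{n-1},\qquad Z(B,\Lambda)\to1 .$$
\end{lemma}

\begin{proof}
The first assertion follows from (\ref{box}) and Lemma \ref{window}. For the
second we use, for bounded $f$ of compact support, the identity
\begin{equation}\label{per}
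\sum_{v\in\Lambda}\int f(x)f(x+v)\,dx
=\int_{\R^n/\Lambda}\Bigl(\sum_{v\in\Lambda}f(x+v)\Bigr)^2dx\ge0 .
\end{equation}
Let $B_i$ be $B$ with its $i$-th side doubled. It is a union of two translates
of $B$, so (\ref{per}) and the triangle inequality give
$Z(B_i,\Lambda)\le2Z(B,\Lambda)$.

Next take $f(x)=(c\cdot x){\bf 1}_{B_i}(x)$ with $c_i=0$. On the support of
$f(x)f(x+v)$, the point $u=x+v/2$ ranges over a centred box. There
$f(x)f(x+v)=(c\cdot u)^2-(c\cdot v)^2/4$, and the mean of $(c\cdot u)^2$ is at
most $|c|^2/12$. Hence
\begin{equation}\label{mom}
\sum_{v\in\Lambda}\tau_{B_i}(v)(c\cdot v)^2
\le\tfrac13|c|^2Z(B_i,\Lambda)\le\tfrac23|c|^2Z(B,\Lambda).
\end{equation}

Let $v\in\Lambda$ be non-zero with $\tau_B(v)>0$, and choose $i$ with
$|v_i|=\|v\|\in[s,\mu_i)$. Let $c^{i,t}$ be row $i$ of $N_t$ with its diagonal
entry replaced by $0$. For $|v_i|<t<\mu_i$ we have $N_tv=0$, so
$|c^{i,t}\cdot v|=w_i|v_i|\ge s/2$. Consequently
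$$\tau_B(v)\le2\tau_{B_i}(v)\frac{\mu_i-|v_i|}{\mu_i}
\le\frac8{s^3}\int_s^1\tau_{B_i}(v)(c^{i,t}\cdot v)^2dt .$$
Summing over $v$ and $i$ and using (\ref{mom}), we get
$$Z(B,\Lambda)-1\le\frac{16}{3s^3}\,Z(B,\Lambda)\int_s^1\sum_iw_i(1-w_i)\,dt .$$
Lemma \ref{window} completes the proof.
\end{proof}

\section{An application of Chakraborty's theorem}\label{chsec}

The following is Theorem C of \cite{Ch}.

\begin{chak}
There is an absolute $\tau>0$ with the following property. Let $G$ be a finite
abelian group, let $y_1,\dots,y_N\in G$, and let $s_1,\dots,s_N$ be positive
reals. Put $L^2=\frac13+\sum s_i^2$, and write $y_A$, $s_A$ for the sums over a
set $A$ of indices. If
$$\max(\tfrac12,s_1,\dots,s_N)\le\tau L,\qquad
\#G\cdot L\le(\sqrt{2/\pi}+\tau)2^N,$$
then
$$2^{-N}\sum_{A\ne A',\ y_A=y_{A'}}(1-|s_A-s_{A'}|)_+\ge\tau,$$
where the sum is over ordered pairs.
\end{chak}

\begin{prop}
There is no extremal sequence.
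\end{prop}

\begin{proof}
Suppose that there is one. Apply Lemmas \ref{reduce} and \ref{almost}, and
divide the $i$-th coordinate by $\mu_i$. We obtain lattices $\Lambda$ spanning
$a^\perp$, with $a$ flat and
$$\det\Lambda\le\sqrt{6/\pi}+o(1),\qquad Z(C,\Lambda)\to1 .$$
These quantities depend continuously on a basis of $\Lambda$. After a
perturbation and sign changes we may assume that
$\Lambda\subset2^{-m}\Z^n$ with $m\to\infty$, and that $a$ is proportional to a
primitive integer vector $b$ with positive entries. Then
$$\Z^n/2^m\Lambda\cong\Z\times G,\qquad \#G=2^{m(n-1)}\det\Lambda/|b|,$$
and the $\Z$-component of the class of $x$ is $b\cdot x$.

Apply Chakraborty's theorem to the classes of the $N=mn$ vectors $2^re_i$,
$0\le r<m$. Here $L=(1+o(1))2^m|b|/\sqrt3$. The largest weight is
$2^{m-1}\|b\|=o(L)$, and $\#G\cdot L/2^N\le\sqrt{2/\pi}+o(1)$. So both
hypotheses hold eventually.

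Subsets of indices correspond to points of $\{0,\dots,2^m-1\}^n$. The weights
are integers, so the sum in the theorem counts ordered pairs of distinct points
whose difference lies in $2^m\Lambda$. This number is $2^N(Z(C,\Lambda)-1)$.
Hence $Z(C,\Lambda)\ge1+\tau$, a contradiction.
\end{proof}

\section{Proof of the theorem}

For $0\ne a\in\Z^n$ let $\Lambda=\Z^n\cap a^\perp$ and $K=C\cap a^\perp$. Then
\begin{equation}\label{all}
\lambda_1\cdots\lambda_{n-1}\le\frac{\det\Lambda}{\vol K}
\le\frac{|a|}{\vol K}\le\frac{\|a\|}{\sigma_n}.
\end{equation}
The last inequality is Lemma 2 of \cite{Al}. It holds for all real $a\ne0$, and
for $n\ge3$ it is an equality only if all $|a_i|$ are equal. If the theorem
fails, there is a sequence with $n\ge4$ along which the ratio of the outer
terms of (\ref{all}) tends to $1$.

Suppose first that $n\to\infty$. Since $\vol K\ge1$ and $\sigma_n\to0$, we get
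$|a|/\|a\|\to\infty$. The sequence is then extremal, contrary to the
Proposition.

We may therefore assume that $n$ is fixed. After sign changes,
$a/\|a\|\to(1,\dots,1)$, and $K$ tends to the corresponding section $K_0$.

Assume that $\lambda_{n-1}/\lambda_1$ stays away from $1$. Choose
$t\in(\lambda_1,\lambda_{n-1})$ satisfying (\ref{g1}). In the limit, $K_0$
gives equality in (\ref{cyl}) for some $V$ with $0<\dim V<n-1$. By the equality
case of the Brunn--Minkowski theorem, its sections parallel to $V$ are
translates of one another. So $K_0$ is a direct sum of two convex bodies of
positive dimension, and its facet normals split into two families spanning
complementary subspaces. This is impossible: up to sign there are $n$ facet
normals, they lie in a space of dimension $n-1$, and any $n-1$ of them are
independent.

Hence $\lambda_{n-1}/\lambda_1\to1$. By Mahler's compactness theorem, the
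lattices $\Lambda/\lambda_1$ have a limit that packs $K_0$ with density $1$. By
Minkowski's theorem on lattice tilings (see \cite{GL}), the facets of $K_0$ are
centrally symmetric. On the facet $x_n=1/2$, permutation symmetry forces the
first coordinate of the centre to be $-1/(2n-2)$. But for $n\ge4$ the range of
$x_1$ on this facet is all of $[-\frac12,\frac12]$, so that coordinate must be
$0$. This contradiction proves the theorem.

\section{Proof of Corollary \ref{cor}}

If the corollary were false, there would be integer vectors $a$ with
$\|a\|/|a|\to0$ for which the minima of $\Lambda=\Z^n\cap a^\perp$ satisfy
$$\lambda_1\cdots\lambda_{n-1}\ge(1-o(1))\sqrt{\pi/6}\,|a|
\ge(1-o(1))\sqrt{\pi/6}\,\det\Lambda .$$
These lattices would form an extremal sequence, which the Proposition excludes.

\begin{thebibliography}{99}
\bibitem{AB} T. Adamczewski and T. F. Bloom, FrontierMath Erd\H os,
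arXiv:2609.25050 (2026).
\bibitem{Ale} B. Alexeev, Reflected layers and a cube-root saving for distinct
subset sums, manuscript (2026),
github.com/plby/lean-proofs/blob/main/pdf/Erdos1b.pdf.
\bibitem{Al} I. Aliev, Siegel's lemma and sum-distinct sets, Discrete Comput.
Geom. 39 (2008) 59--66; arXiv:math/0503115.
\bibitem{BV} E. Bombieri and J. Vaaler, On Siegel's lemma, Invent. Math. 73
(1983) 11--32.
\bibitem{Ch} S. Chakraborty, Breaking the Gaussian barrier for subset sums,
preprint, arXiv:2612.41269 (2026).
\bibitem{DFX} Q. Dubroff, J. Fox and M. W. Xu, A note on the Erd\H os distinct
subset sums problem, SIAM J. Discrete Math. 35 (2021) 322--324.
\bibitem{GL} P. M. Gruber and C. G. Lekkerkerker, Geometry of Numbers,
North-Holland, Amsterdam, 1987.
\bibitem{Ka} M. Kanter, Unimodality and dominance for symmetric random vectors,
Trans. Amer. Math. Soc. 229 (1977) 65--85.
\bibitem{Sch} A. Schinzel, A property of polynomials with an application to
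Siegel's lemma, Monatsh. Math. 137 (2002) 239--251.
\bibitem{Va} J. D. Vaaler, A geometric inequality with applications to linear
forms, Pacific J. Math. 83 (1979) 543--553.
\end{thebibliography}
\end{document}
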